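# Equilibrium Prices Are Uncomputable: A Universality Theorem for Price Competition on Platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a platform compute how its design affects equilibrium prices and revenue? We study one-shot price competition in the consider-then-choose model of Banerjee, Hssaine and Kamble, with finitely many customer types, rational masses and uniform budgets. We prove that the mixed Nash equilibria of such a market can reproduce exactly the fixed points of any computable map of a cube, with a number of sellers that depends only on the dimension. Hence some markets have no computable equilibrium. Moreover, no algorithm approximates equilibrium revenue within any constant factor. By contrast, for any fixed number of sellers, ε-equilibria can be computed in fully polynomial time.

## 1. Model and results

A *market* has $n$ sellers with zero costs, who simultaneously choose prices in $[0,1]$. It has finitely many customer *types*, each with a positive rational mass. A type is a list $T_1\succ\dots\succ T_r$ of disjoint nonempty sets of sellers, called *tiers*. Each customer has a budget $w$, uniform on $[0,1]$. She finds the first tier containing a seller priced at most $w$ and buys from the cheapest seller in that tier, breaking ties uniformly. If there is no such tier, she buys nothing.

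*Equilibrium* means Nash equilibrium in mixed strategies. We write $R_i$ for seller $i$'s expected revenue. The *platform revenue* is $\sum_iR_i$.

This is the consider-then-choose model of [4], with the uniform budgets used in its design study. Customers filter by brand and budget, then sort by brand and then by price. They can equally be viewed as budget-constrained buyers with quasi-linear utility.

### Previous results

Banerjee, Hssaine and Kamble [4] ask how a platform can evaluate the effect of its design on equilibrium prices. They compute and learn pure *local* equilibria under a gradient-dominance condition. They show that such equilibria need not exist, and leave open algorithms that reach global Nash equilibria.

Mixed equilibria have long been studied when each type has a single tier [1, 18]. If that tier has at most two sellers, the substitution $p\mapsto4p(1-p)$ gives the Bertrand networks of Babaioff, Lucier and Nisan [2]. The strongest results for these are due to Hajiaghayi and Shin [10]:

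- Finding an approximate equilibrium is PPAD-complete when the number of sellers grows.
- Every equilibrium revenue vector is realized with at most $2^n$ price intervals.
- An exact equilibrium can be computed in doubly exponential time.

See [6] for a related PPAD-completeness theorem for auctions. For finite games, exact equilibria are algebraically universal [7] and FIXP-complete [8], but always computable. The uncomputability results for equilibria that I know use payoffs or preferences given by arbitrary programs [13, 16], or games of infinite duration [17]. Our markets are played once, and their payoffs are piecewise quadratic with rational coefficients.

### New results

"Computable" has its usual meaning in computable analysis. In particular, computable maps are continuous.

**Theorem 1 (universality).** *For every $d$ there are a number $n(d)$ and an algorithm with the following property. Given a program for a computable map $f:[0,1]^d\to[0,1]^d$, it outputs a rational $\delta>0$ and a market with at most $n(d)$ sellers, among them $a_1,b_1,\dots,a_d,b_d$. The equilibria of this market are in bijection with the fixed points of $f$. In the equilibrium corresponding to $z$,*
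$$R_{a_i}-R_{b_i}=\delta z_i,\qquad \Pr[p_{a_i}\ge 1/10]=\tfrac49-\tfrac14z_i .$$

**Corollary 2.**

*(a) There is a market in which, in every equilibrium, some seller's revenue and some seller's probability of charging at least $1/10$ are uncomputable real numbers.*

*(b) There is a computable sequence of markets with boundedly many sellers, each with exactly one equilibrium, for which it is undecidable whether seller 1 earns more than seller 2.*

*(c) There is a market with a seller whose price support has infinitely many components in every equilibrium.*

In the market of (a), no computable learning process converges to an equilibrium at a computable rate. Parts (a) and (c) show that the exact algorithm and the finiteness theorem of [10] both fail once customers can rank brands.

**Theorem 3 (design is undecidable).** *Fix $C>1$. Call one market* much better *than another if every equilibrium of the first yields more than $C$ times the platform revenue of every equilibrium of the second. No algorithm halts on all pairs of markets and names the much better one whenever there is one. This holds even if the number of sellers is bounded in terms of $C$, and the two markets differ only in which of two groups of loyal customers is shown two fallback sellers.*

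*Consequently, no algorithm outputs, for every market, a number within a constant factor of the platform revenue of some equilibrium.*

**Theorem 4.** *Every market has an equilibrium. For fixed $n$ and total mass $1$, a profile from which no seller can gain more than $\varepsilon$ can be computed in time polynomial in $1/\varepsilon$ and the input size.*

These results concern global mixed equilibria. Questions about pure or local equilibria are semialgebraic, hence decidable. The hard markets are specially constructed, and I have not tried to minimize $n(d)$.

**Plan.** We treat the price axis as time. Section 2 finds all equilibria of a family of weakly coupled small markets. Section 3 shows that this family realizes a general class of "relay systems". Section 4 makes a relay system follow a differential equation for infinite time within a bounded price range. Sections 5 and 6 use that trajectory to test for fixed points. Sections 7 and 8 prove the remaining results.

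## 2. Star markets

### 2.1 Coordinates

Fix the rivals' prices. A seller's demand from one type at price $p$ is $(m-p)^+$ times a nonincreasing function of $p$, where $m$ is the lowest price in earlier tiers ($m=1$ if there are none). So its revenue is $p(1-p)$ times a nonincreasing function. Hence the price $1/2$ is at least as good as any higher price, and a seller with positive equilibrium revenue prices in $(0,1/2]$ almost surely.

On $(0,1/2]$ put
$$s=1-2p,\qquad t=\frac{s^2}{1-s^2},\qquad\text{so that}\qquad p(1-p)=\frac1{4(1+t)},\quad dt=2s(1+t)^2\,ds .$$
We call $t\in[0,\infty)$ *time*. Let $G_i(t)=\Pr[p_i\ge p(t)]$ be the distribution function of seller $i$'s time. Supports and atoms refer to this coordinate. Define
$$\mathcal A\varphi(t)=\frac1{1+s(t)}\int_0^t\varphi(u)\,ds(u),\qquad \kappa=\mathcal A1=\frac s{1+s}.$$

Suppose all rivals of $i$ price in $(0,1/2]$. Consider a type in which $i$ lies in tier $T$, and let $J$ be the union of the earlier tiers. If $i$ chooses time $t$ and wins all ties, its demand from this type, divided by $1-p$, equals the type's mass times
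$$\prod_{j\in T\setminus\{i\}}G_j(t)\ \cdot\ \mathcal A\Big[\prod_{j\in J}G_j\Big](t).$$
The last factor is omitted if $J$ is empty. Let $D_i(t)$ be the sum of these quantities over all types, and put $v_i=4R_i$. In an equilibrium with positive revenues,
$$D_i(t)\le v_i(1+t)\quad\text{for all }t\ge0,\qquad\text{with equality on the support of }i.\tag{1}$$
The inequality holds because $i$ can undercut slightly. Equality holds at best replies. These are dense in the support, and $D_i$ is upper semicontinuous, so equality extends to the whole support.

### 2.2 The family

A *star market* consists of an *anchor* seller $o$ and disjoint *stars*. A star has a *center* $c$ and $k_c\in\{1,2\}$ *leaves*. Two leaves of the same star are *twins*. The *base types* are:

- $\{o\}$, with mass $1$;
- $\{c\}$, with mass $\alpha_c\in[1/8,1]$, where $\alpha_c=1/4$ if $k_c=2$;
- $\{c,\ell\}$ for each leaf $\ell$ of $c$, with mass $1$.

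There may also be *coupling types*, of total mass at most $\epsilon=1/(200n)$, of three kinds:

1. $\ell_1\succ\dots\succ\ell_r\succ c$, where $r\ge1$, the $\ell_j$ are leaves, and $c$ is a center with $k_c=1$;
2. a single tier $T$ consisting of leaves;
3. $o\succ T$, where $T$ consists of at least two leaves.

The anchor's unique optimal price is $1/2$. For a center $c$ and a leaf $\ell$ of $c$,
$$D_c=\alpha_c+\Sigma_c+E_c,\qquad D_\ell=G_c+E_\ell .$$
Here $\Sigma_c$ is the sum of $G_\ell$ over the leaves of $c$, and $E_i$ collects the coupling types. Let $\Pi$ denote any nonempty product of distribution functions of distinct leaves. Then $E_c$ is a nonnegative combination of terms $\mathcal A\Pi$, and $E_\ell$ is a nonnegative combination of terms $1$, $\Pi$, $\mathcal A\Pi$ and $\kappa\Pi$. In each case the coefficients sum to at most $\epsilon$. Thus every $E_i$ depends only on the leaves.

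**Proposition 5.** *Distributions $(G_\ell)$ for the leaves extend to an equilibrium if and only if:*

*(i) for every center, $\Sigma_c=g_c$, where $g_c(t)=\min\{k_c,\ \alpha_ct-E_c(t)\}$;*

*(ii) for all twins $a,b$ there is a $\lambda$ such that $a$ has no mass on $\{H<\lambda\}$ and $b$ has no mass on $\{H>\lambda\}$, where $H=(E_a-E_b)/(1+t)$.*

*Every equilibrium arises in this way. The extension and the numbers $\lambda$ are unique, and $R_a-R_b=\lambda/4$.*

*Proof.* **Two estimates.** Suppose the leaves involved satisfy $G_\ell(t)\le t$. Since $ts'(t)=s/(2(1+t))\le1/2$, we have, almost everywhere,
$$0\le(\mathcal A\Pi)'=\frac{s'\,(\Pi-\mathcal A\Pi)}{1+s}\le\frac12,\qquad 0\le t\kappa'\le\frac12 .$$
A product $\Pi$ has fewer than $n$ factors. These bounds give:

- **(E1)** $E_c$ is nondecreasing and $\epsilon$-Lipschitz, with $E_c(0)=0$. So $g_c$ is 1-Lipschitz, and increases strictly until it reaches $k_c$ at a time $\bar t_c\le9$.
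- **(E2)** If $0\le t_0-t_1\le\beta$ and $G_{\ell'}(t_0)-G_{\ell'}(t_1)\le\beta$ for all leaves $\ell'$, then $0\le E_\ell(t_0)-E_\ell(t_1)\le n\epsilon\beta$.

In Steps 1–4, fix an equilibrium.

**Step 1: revenues are positive.** A center earns at least $1/32$ and reaches mass less than $4$, so it never prices below $1/128$. Each leaf can therefore earn more than $1/200$ at price $1/150$. So (1) applies, and $v_\ell\ge1/50$.

A center and one of its leaves cannot have an atom at the same time. At that time the center would earn strictly less than $D_c/(4(1+t))\le R_c$.

**Step 2: $v_c=\alpha_c$.** Let $t_c$ be the first point of the support of $c$. On the support of a leaf $\ell$ of $c$, (1) gives $G_c\ge1/50-\epsilon>0$. Since $c$ and $\ell$ share no atom, $G_\ell(t_c)=0$. Hence $v_c(1+t_c)=\alpha_c+E_c(t_c)$.

Let $\gamma=\max_c(v_c-\alpha_c)\ge0$. By (1), every leaf satisfies $G_\ell(t)\le\gamma(1+t)+t$. Using $\mathcal A\Pi\le\Pi$ at a center that attains $\gamma$, we get
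$$\gamma(1+t_c)+\alpha_ct_c=E_c(t_c)\le\epsilon\big(\gamma(1+t_c)+t_c\big).$$
Thus $\gamma=0$. So $G_\ell(t)\le t$, and both estimates apply. By (1), $\Sigma_c\le g_c$, with equality on the support of $c$.

**Step 3: $\Sigma_c=g_c$.** Let $\Delta=\sup_{c,t}\,(g_c(t)-\Sigma_c(t-))$, and suppose $\Delta>0$. Choose $c$ and $t_0$ with
$$\omega=g_c(t_0)-\Sigma_c(t_0-)>\Delta/2 .$$
The leaves of $c$ have mass in $[t_0,\infty)$. Moving $t_0$ to the first point of their supports in that interval does not decrease $\omega$. So assume $t_0$ lies in the support of a leaf $\ell$ of $c$.

Put $t_1=t_0-\omega\ge0$. On $(t_1,t_0)$ we have $\Sigma_c\le g_c(t_0)-\omega<g_c$, so $c$ has no mass there. Nor does $c$ have an atom at $t_0$, because then its leaves would have none, and $\Sigma_c(t_0)<g_c(t_0)$. Hence $G_c(t_0)=G_c(t_1)$.

By the definition of $\Delta$, every leaf in the market has mass at most $\omega+\Delta\le3\omega$ in $(t_1,t_0]$. So (1) and (E2) give
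$$\frac{\omega}{50}\le v_\ell\,\omega\le D_\ell(t_0)-D_\ell(t_1)=E_\ell(t_0)-E_\ell(t_1)\le\frac{3\omega}{200}.$$
This contradiction proves (i). In particular every $G_\ell$ is 1-Lipschitz.

**Step 4: twins and uniqueness.** Comparing (1) for twins $a,b$ gives (ii) with $\lambda=v_a-v_b$. The twins' supports are closed and cover $[0,8]$, so they meet. At a common point, (ii) and continuity force $H=\lambda$. So $\lambda$ is unique.

Inequality (1) is strict for $c$ after $\bar t_c$, so $G_c(\bar t_c)=1$. The supports of the leaves of $c$ cover $[0,\bar t_c]$. Therefore, minimizing over these leaves,
$$G_c(t)=\min_\ell\big(v_\ell(1+t)-E_\ell(t)\big)\ \text{ on }[0,\bar t_c],\qquad G_c(\bar t_c)=1.\tag{2}$$
Together with $v_a-v_b=\lambda$, this determines the $v_\ell$ and $G_c$.

**Step 5: sufficiency.** Given (i) and (ii), define the $v_\ell$ and $G_c$ by (2) and $v_a-v_b=\lambda$. Then $v_\ell\ge1/10$. By (E2), each function $v_\ell(1+t)-E_\ell(t)$ is positive and increasing on $[0,\infty)$. So $G_c$ is a distribution function whose only atom is at $0$.

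Condition (1) holds for leaves by (2) and (ii). It holds for centers, with $v_c=\alpha_c$, by (i). Ties within a tier have probability zero. So each seller earns $v_i/4$, and no price earns more. ∎

## 3. Markets realize relay systems

Let $X$ be the set of 1-Lipschitz functions $x:[0,8]\to\mathbb R$ with $x(0)=x(8)=0$. Write
$$N=t(1+t),\qquad I[A](t)=\int_0^tuA(u)\,du .$$
Given unknowns $x_1,\dots,x_m\in X$, define *signals* to be the expressions built by the following rules.

1. The functions $\min(t,k)$, for $k=1,\dots,8$, are signals.
2. A polynomial in signals with rational coefficients is a signal.
3. If $S_0,\dots,S_m$ are signals, we call $A=S_0+\sum_kS_kx_k$ an *integrand*, and $N\cdot I[A]$ is a signal.

A *relay system* assigns to each unknown $x_k$ an expression $H_k=S+I[A]$, with $S$ a signal and $A$ an integrand. A *solution* is an $x\in X^m$ for which there are numbers $\lambda_k$ with
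$$x_k'=+1\ \text{ a.e. on }\{H_k>\lambda_k\},\qquad x_k'=-1\ \text{ a.e. on }\{H_k<\lambda_k\}.\tag{3}$$

**Proposition 6.** *From a relay system one can compute a rational $\delta>0$ and a star market, with coupling mass at most $\epsilon/2$, whose equilibria are in bijection with the solutions. Each $x_k$ corresponds to twins $a_k,b_k$ with*
$$G_{a_k}=\frac{t+x_k}8,\quad G_{b_k}=\frac{t-x_k}8\quad\text{on }[0,8],\qquad R_{a_k}-R_{b_k}=\delta\lambda_k .$$
*The number of sellers depends only on the form of the expressions, not on their coefficients.*

*Proof.* Create a two-leaf star for each unknown. For this star, condition (i) says exactly that the twins have the displayed distributions for some $x_k\in X$. We then add one-leaf stars of two kinds.

- A *clock* has $\alpha_c=1/k$ and $E_c=0$. Its leaf has $G=\min(t,k)/k$.
- A *register* has $\alpha_c=1/8$ and one type $\ell_1\succ\dots\succ\ell_r\succ c$, of small mass $\mu$, whose leaves were created earlier. On $[0,8]$ its leaf has $G=t/8-\mu\,\mathcal A[G_{\ell_1}\cdots G_{\ell_r}]$.

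Given $x\in X^m$, condition (i) determines these leaves in order of creation. By (E1) they are valid distributions. So (i) gives a bijection between leaf distributions and $X^m$.

Call a function on $[0,8]$ *available* if, after adding such stars, it is a rational polynomial in the distribution functions of their leaves. By duplicating stars, we may assume that no monomial has a repeated factor.

Suppose $\psi$ is a polynomial in leaf distributions, with no constant term and at most one twin factor in each monomial. Then $\mathcal A\psi$ is available, again with no constant term. To see this, build one register for each monomial, placing its twin factor, if any, first in the list. This adds the constant $\mu$ to $E_\ell$ for that twin. Give the other twin a singleton type of mass $\mu$, so that $E_{a_k}-E_{b_k}$ stays zero.

Since $d(st)/ds=3t+2t^2$, we have
$$sN=t^2+\mathcal A[3t+2t^2].$$
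So $sN$ is available, with no constant term. Now let $A$ be an integrand whose signals are available, and substitute $x_k=4(G_{a_k}-G_{b_k})$. For $\psi=2(1+t)(sN)A$ we have $\psi\,ds=tA\,dt$. Thus $I[A]=(1+s)\mathcal A\psi$. Using $\kappa=s(1+t)-t$, we obtain
$$N\,I[A]=(N+sN)\,\mathcal A\psi,\qquad (1+t)\,I[A]=(1+2t+\kappa)\,\mathcal A\psi .$$
By the first identity and induction, every signal is available. By the second,
$$(1+t)H_k=P_k+\kappa P_k^*,$$
where $P_k$ and $P_k^*$ are available and $P_k^*$ has no constant term.

For each monomial $\gamma\prod_{\ell\in J}G_\ell$ of $P_k$, add a single-tier type $T$ of mass $4\delta|\gamma|$. Take $T=J\cup\{a_k\}$ if $\gamma>0$, and $T=J\cup\{b_k\}$ if $\gamma<0$. For each monomial of $P_k^*$, do the same with the type $o\succ T$. Then
$$E_{a_k}-E_{b_k}=4\delta(1+t)H_k .$$
These types also change $E_\ell$ for leaves of one-leaf stars, but those functions do not occur in (i) or (ii). Condition (ii) is now exactly (3), with $\lambda=4\delta\lambda_k$.

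If all polynomials are expanded formally, the set of sellers does not depend on $\mu$, $\delta$ or the coefficients. Choose $\mu$, and then $\delta$, so small that the coupling mass is at most $\epsilon/2$. Proposition 5 completes the proof. ∎

## 4. An infinite trajectory in a bounded price range

**Proposition 7.** *Let $Y:[0,\infty)\to\mathbb R^q$ satisfy $Y'=\Psi(Y)$, where $\Psi$ is a polynomial map with rational coefficients and $Y(0)$ is rational. Suppose $|Y|$ grows at most polynomially, and let $b\in\{4,5\}$. Then there are a relay system with exactly one solution, an increasing bijection $\tau_b:[1,b)\to[0,\infty)$, and signals $B,B_1,\dots,B_q$ such that, at the solution,*
$$B(t)>0,\qquad B_j(t)=B(t)\,Y_j(\tau_b(t))\qquad(1\le t<b).$$

*Proof.* Put
$$\theta=\frac{\min(t,b)-\min(t,1)}{b-1},\qquad\sigma=1-\theta^3,\qquad\tau_b=\frac1\sigma-1 .$$
We use the following construction twice.

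Let $\varphi(\sigma)$ solve $\varphi'=\Phi(\sigma,\varphi)$ on $(0,1]$, where $\Phi$ is a rational-coefficient polynomial in $\sigma$, $1/\sigma$ and $\varphi$. Suppose $\varphi(1)$ is rational, and $\varphi'$ is Lipschitz and tends to $0$ as $\sigma\to0$. For a small rational $\eta>0$, the function
$$x^*=\eta\theta\,\varphi'(\sigma)/t\ \text{ on }(1,b),\qquad x^*=0\ \text{ elsewhere},$$
has all its components in $X$. For a vector $x$ of unknowns define
$$W=\varphi(1)-\frac{3}{(b-1)\eta}\,I[\theta x].$$
Then $NW$ is a vector of signals. When $x=x^*$, the function $W$ equals $W^*=\varphi(\sigma)$ on $[0,b)$.

Given a weight $\rho$ that is positive on $(0,b)$, put
$$F=\rho\,\big(x-\eta\theta\,\Phi(\sigma,W)/t\big)+t(t-b)^+x,\qquad H(t)=\int_0^tF .$$
Our weights contain the factor $t^2$, and enough powers of $N$ and $\sigma$ to clear denominators with a factor $\sigma$ left over. So the components of $F/t$ are integrands, and the first term of $F$ vanishes for $t\ge b$. Thus $H$ defines a relay system. The function $x^*$ solves it, since it gives $H=0$.

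For uniqueness we use the standard monotonicity argument for variational inequalities. Let $x$ be any solution and $e=x-x^*$. By (3), $(H_k-\lambda_k)e_k'\ge0$ almost everywhere. Integrating by parts and summing over $k$ gives $\int F\cdot e\le0$, that is,
$$\int_0^b\rho|e|^2+\int_b^8t(t-b)|e|^2\ \le\ \mathcal E:=\int_1^b\frac{\rho\eta\theta}{t}\big(\Phi(\sigma,W)-\Phi(\sigma,W^*)\big)\cdot e .\tag{4}$$

**First use: a rapidly decaying weight.** For a positive integer $M$ take
$$\varphi=\exp(1-\sigma^{-M}),\qquad\Phi=M\sigma^{-M-1}\varphi,\qquad\rho=t^2N\sigma^{M+2}(9-t)^{12}.$$
Let $U=W-W^*$. Then $U(1)=0$, and $\theta e$ is a negative constant times $U'/t$. So, for some constant $c>0$,
$$\mathcal E=-2c\int_1^bhUU'=c\int_1^bh'U^2,\qquad h=N\sigma(9-t)^{12}.$$
On $[1,b]$ we have $N'/N\le3/2\le12/(9-t)$, so $h'\le0$. By (4), $e=0$. This system has a unique solution, and it supplies a signal $NV$ with $V=\exp(1-\sigma^{-M})$ on $[0,b)$.

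**Second use: the trajectory.** Take
$$\varphi=\sigma^kY(1/\sigma-1),\qquad\Phi=k\varphi/\sigma-\sigma^{k-2}\Psi(\varphi/\sigma^k).$$
The functions $Y$, $Y'$ and $Y''$ grow at most polynomially, so the hypotheses on $\varphi$ hold for large $k$. Fix $k$ and $\eta$, and let $L(t)=\int_1^t|e|$.

The functions $W$ are uniformly bounded over $x\in X^q$, and $|W-W^*|=O(L)$ on $[1,b)$. So there are constants $K>0$ and $M\in\mathbb N$, independent of $x$ and $\rho$, such that
$$\mathcal E\le\mathcal J:=\int_1^bhLL',\qquad h=K\rho\,\sigma^{-M}.$$
Include the first system with this $M$, and take
$$\rho=t^2(N\sigma)^r(9-t)^jV,$$
where $r>M$ is large enough to clear denominators. On $(1,b)$,
$$-h'/h\ \ge\ j/8-2-2r+M|\sigma'|\sigma^{-M-1}.$$
Near $b$ the last term exceeds $4K\sigma^{-M}$, and away from $b$ the function $\sigma^{-M}$ is bounded. So for large $j$ we have $-h'\ge4h^2/\rho$ throughout $(1,b)$.

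Since $L(1)=0$ and $h(b)=0$, integration by parts gives $\mathcal J=\frac12\int_1^b(-h')L^2$. Therefore
$$2\mathcal J\le\int_1^b\Big(\frac{\rho L'^2}2+\frac{2h^2L^2}{\rho}\Big)\le\frac12\int_1^b\rho|e|^2+\mathcal J .$$
So $\mathcal E\le\frac12\int_1^b\rho|e|^2$, and (4) gives $e=0$. Finally, take $B=N\sigma^k$ and $(B_1,\dots,B_q)=NW$. ∎

## 5. One trajectory tests every effectively open set

A set $U\subseteq\mathbb R^d$ is *effectively open* if it is the union of a computably enumerable family of open balls with rational centers and radii. The next lemma adapts Richardson's method [15] of testing integrality with sines.

**Lemma 8.** *For every $d$ there is a trajectory $Y$, satisfying the hypotheses of Proposition 7, with the following property. From a program enumerating an effectively open $U\subseteq\mathbb R^d$, one can compute an integer polynomial $Q$, of degree bounded in terms of $d$, such that for $z\in[0,2]^d$:*

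- *if $z\notin U$, then $Q(z,Y(\tau))<0$ for all $\tau$;*
- *if $z\in U$, then $Q(z,Y(\tau))>0$ for arbitrarily large $\tau$.*

*Proof.* Put
$$\Gamma(z,\nu)=\nu_{d+1}^2-\sum_{i=1}^d(\nu_{d+2}z_i-\nu_i)^2 .$$
Every rational ball has the form $\{z:\Gamma(z,\nu)>0\}$ for an integer vector $\nu$, and positive multiples of $\nu$ give the same ball. The vectors describing the balls of $U$, with all their positive multiples, form a computably enumerable subset of $\mathbb Z^{d+2}$.

The Davis–Putnam–Robinson–Matiyasevich theorem [11] says that every computably enumerable set is a projection of the set of integer zeros of an integer polynomial. Apply it to a universal enumerable set. We obtain $k=k(d)$ and, computably from the program, an integer polynomial $P$ in $k$ variables, of degree bounded in terms of $d$, such that
$$z\in U\iff\exists\,\nu\in\mathbb Z^k:\ P(\nu)=0\ \text{ and }\ \Gamma(z,\nu)>0 .$$
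By taking multiples, if $z\in U$ we may also require $\Gamma(z,\nu)>1$.

For $j=1,\dots,k$ define
$$\xi_j=\tau\sin\tau^{2j},\qquad\varpi=2\arctan\tau,\qquad y_0=\frac1{1+\tau^2},\qquad y_j=\sin(\varpi\xi_j).$$
Let $Y$ consist of $\tau$, $y_0$, $\varpi$, and the sines and cosines of all $\tau^{2j}$ and $\varpi\xi_j$. The derivative of each component is an integer polynomial in $Y$. Also $Y(0)$ is integral and $|Y|=O(1+\tau)$.

*Every $\nu\in\mathbb R^k$ is a limit point of $\xi(\tau)$ as $\tau\to\infty$.* Indeed, work in $[\tau_0,\tau_0+1]$ with $\tau_0$ large. There $\xi_j$ takes the value $\nu_j$ within distance $O(\tau_0^{1-2j})$ of any point, and $\xi_i$ is $O(\tau_0^{2i})$-Lipschitz. Adjust $\tau$ to make $\xi_j=\nu_j$, for $j=1,\dots,k$ in turn. Each adjustment changes the earlier coordinates by $O(1/\tau_0)$.

Let $L=1+|\xi|^2$. Within distance $\sqrt k$ of $\xi$, the gradients of $P$ and of $\Gamma(z,\cdot)$ have norm at most $cL^g$. Here the integer $g$ depends only on $d$, and $c$ is computable from $P$. Choose an integer $C>(1+2c)^2$ and set
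$$\Theta=P(\xi)^2+y_0+\sum_{j=1}^ky_j^2,\qquad Q=\Gamma(z,\xi)-1-CL^{2g+2}\,\Theta .$$

If $z\in U$, take $\nu\in\mathbb Z^k$ with $P(\nu)=0$ and $\Gamma(z,\nu)>1$. Let $\tau\to\infty$ along a sequence with $\xi(\tau)\to\nu$. Then $\varpi\to\pi$ and $\Theta\to0$, so $Q\to\Gamma(z,\nu)-1>0$.

Conversely, suppose $Q\ge0$ at some $\tau$. Then $1\le\Gamma(z,\xi)\le L$ and $\Theta\le C^{-1}L^{-2g-1}$. Let $\nu$ be an integer point nearest to $\xi$. Since $|\pi-\varpi|\le\pi\sqrt{y_0}$,
$$2|\xi_j-\nu_j|\le|\sin\pi\xi_j|\le|y_j|+\pi|\xi_j|\sqrt{y_0}.$$
So $|\xi-\nu|\le2\sqrt{L\Theta}\le2C^{-1/2}L^{-g}$. It follows that
$$|P(\nu)|\le(1+2c)C^{-1/2}<1,\qquad \Gamma(z,\nu)\ge1-2cC^{-1/2}>0 .$$
Hence $P(\nu)=0$ and $z\in U$. ∎

## 6. Proof of Theorem 1

Extend $f$ to $\mathbb R^d$ by first projecting onto the cube. The sets
$$U_i^+=\{z:f_i(z)>z_i\},\qquad U_i^-=\{z:f_i(z)<z_i\}$$
are effectively open, uniformly in the program for $f$. Let $Q_i^\pm$ be their polynomials from Lemma 8, and let $r$ bound their degrees.

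Start with the systems of Proposition 7 for $b=4$ and $b=5$. Write $B^{(4)}$ and $B^{(5)}$ for their signals $B$. These systems have unique solutions, which nothing added below affects.

Add unknowns $x_1,\dots,x_d$. Let $\chi_k$ be the signal equal to $(t-k+1)(k-t)$ on $[k-1,k]$ and to zero elsewhere. Put
$$Z_i=2I[\chi_2\cdot(t-x_i)].$$
Then $Z_i\ge0$, $Z_i=0$ on $[0,1]$, and $Z_i$ equals a constant $z_i$ on $[2,8]$. Since $\int_1^24u\chi_2(u)\,du=1$,
$$z_i\text{ is a weighted average of }\tfrac12\big(u-x_i(u)\big)\text{ over }u\in[1,2].\tag{5}$$
In particular $z\in[0,2]^d$.

Let $h$ be the piecewise linear signal through $(0,0),(2,2),(3,0),(6,0),(8,-2)$. Define
$$\begin{aligned}H_i=Z_i+h&+\chi_4\,(B^{(4)})^r\,Q_i^+\big(Z,Y(\tau_4)\big)\\&-\chi_5\,(B^{(5)})^r\,Q_i^-\big(Z,Y(\tau_5)\big)+\chi_6\,N\,(Z_i+5-t).\end{aligned}$$
Each term $B^rQ(Z,Y)$ denotes the corresponding polynomial in the signals $B$, $B_1,\dots,B_q$ and $BZ_j=\sigma^k\cdot NZ_j$. So this is a relay system. If we write each $Q_i^\pm$ with all monomials of degree at most $r$, its form depends only on $d$.

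We have $H_i=t$ on $[0,1]$ and $H_i\ge t$ on $[1,2]$. Afterwards the sign of $H_i-z_i$ is as follows.

| Interval | $(2,3)$ | $(3,4)$ | $(4,5)$ | $(5,6)$ | $(6,8)$ |
|---|---|---|---|---|---|
| Sign of $H_i-z_i$ | $+$ | that of $Q_i^+$ | that of $-Q_i^-$ | that of $z_i+5-t$ | $-$ |

Consider a solution, fix $i$, and write $\lambda=\lambda_i$. Because $x_i(0)=x_i(8)=0$,
$$\text{each of }\{H_i>\lambda\}\text{ and }\{H_i<\lambda\}\text{ has measure at most }4.\tag{6}$$

*Suppose $\lambda<0$.* Then $x_i=t$ on $[0,2]$, so $z_i=0$ and $z\notin U_i^-$. Hence $H_i>\lambda$ on $[0,3]\cup[4,5]$, and by continuity on a neighborhood of this set. This contradicts (6).

*Suppose $\lambda>1$.* The function $(u-x_i(u))/2$ is nondecreasing and at most $u$. It equals $1$ at $u=1$, and it is constant on $[\lambda,2]$ if $\lambda<2$. By (5), $1\le z_i\le\lambda$, so $z\notin U_i^+$. Hence $H_i<\lambda$ on $(3,4)\cup(6,8)$ and on a neighborhood of $[0,1]$. This also contradicts (6).

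*Therefore $0\le\lambda\le1$.* Then $x_i=t-2\lambda$ on $[1,2]$, so $z_i=\lambda$. Outside $[3,5]$, up to endpoints:

- $H_i>\lambda$ exactly on $(z_i,3)\cup(5,5+z_i)$;
- $H_i<\lambda$ exactly on $(0,z_i)\cup(5+z_i,8)$.

Each of these sets has measure $3$.

If $z\in U_i^+$, then $z\notin U_i^-$. By Lemma 8, $H_i>\lambda$ on all of $(4,5)$ and on an open subinterval of $(3,4)$, contradicting (6). The case $z\in U_i^-$ is symmetric. Hence $f_i(z)=z_i$. Both $Q_i^\pm$ are then negative, and so
$$x_i'=+1\ \text{ a.e. on }(z_i,3)\cup(4,5+z_i),\qquad x_i'=-1\ \text{ a.e. elsewhere}.\tag{7}$$

Conversely, let $z$ be a fixed point of $f$. Then (7) defines functions $x_i\in X$, and (5) returns $z_i$. The table shows that (3) holds with $\lambda_i=z_i$. So solutions are in bijection with fixed points.

Apply Proposition 6. The number of sellers depends only on $d$, and $R_{a_i}-R_{b_i}=\delta z_i$. By (7),
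$$\text{the time chosen by }a_i\text{ is uniform on }[z_i,3]\cup[4,5+z_i].\tag{8}$$
The price $1/10$ corresponds to $t=16/9$, which gives the stated probability. ∎

## 7. Consequences

### Proof of Corollary 2

(a) There is a computable map $[0,1]^2\to[0,1]^2$ with no computable fixed point (Orevkov [12] and Baigger [3]; see also [5]). Apply Theorem 1.

(b) Let $c_e=2^{-m}$ if the $e$-th Turing machine halts after exactly $m$ steps, and $c_e=0$ if it never halts. These reals are uniformly computable. Apply Theorem 1 to the constant map $f\equiv c_e$. The equilibrium is unique, and $R_{a_1}>R_{b_1}$ exactly when the machine halts.

(c) Take the system of Proposition 7 with $b=4$ and the trajectory of Lemma 8. Add one unknown with $H=\chi_4B\sin\tau_4^2$. Since $H$ vanishes outside $(3,4)$, (6) forces $\lambda=0$. So the twin $a$ has positive density on $\{H>0\}$ and no mass on $\{H<0\}$. These sets alternate infinitely often. ∎

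### An amplifier

To turn one seller's behavior into a large change in platform revenue, we use a three-seller line, a network also studied in [2].

**Lemma 9.** *Let $K\ge1$ and $\mu>0$. Let sellers $u,u',u''$ share the type $\{u,u'\}$ of mass $K\mu$ and the type $\{u',u''\}$ of mass $K^2\mu$. Suppose $u$ earns an additional revenue $\phi(p)\in[0,\mu p(1-p)]$ at price $p$, with maximum $\Omega>0$, and $u',u''$ have no other customers. In every equilibrium their total revenue lies in $[K\Omega/2,\ 4K\Omega]$.*

*Proof.* We have $R_u\ge\Omega>0$. So $u$ prices above zero, which gives $R_{u'}>0$, and likewise $R_{u''}>0$. Let
$$m=\sup_p\ p(1-p)\Pr[p_{u'}\ge p].$$
By undercutting, $R_{u''}=K^2\mu m$ and $R_u\ge K\mu m$.

For the upper bound, let $\bar p$ be the highest price in the three supports. Two sellers who share customers cannot both have an atom at $\bar p$, since $u'$ would gain by undercutting. So a seller with an atom at $\bar p$ wins no shared customers there. If nobody has an atom there, a seller whose support reaches $\bar p$ wins a vanishing mass of shared customers near $\bar p$.

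Either way, the seller in question must be $u$, since the other two would earn zero. Hence $R_u\le\Omega$, so $K\mu m\le\Omega$ and $R_{u''}\le K\Omega$. At the bottom of the support of $u'$ we have $p(1-p)\le m$. Thus $R_{u'}\le(K+K^2)\mu m\le(1+K)\Omega$, and the total is at most $4K\Omega$.

For the lower bound, suppose $R_{u''}<K\Omega/2$. Then $K\mu m<\Omega/2$, so almost every price of $u$ satisfies $\mu p(1-p)\ge\phi(p)\ge\Omega/2$. By undercutting all these prices, $u'$ can earn arbitrarily close to $K\Omega/2$ or more. ∎

### Proof of Theorem 3

The machines that halt with output $0$ and those that halt with output $1$ cannot be separated by a decidable set. If machine $e$ halts after $m$ steps, let $c_e=2^{-m}$ for output $0$ and $c_e=-2^{-m}$ for output $1$. Otherwise let $c_e=0$. Let $f_e(z)$ be the projection of $z+c_e(-1,1)$ onto $[0,1]^2$. Its only fixed point is $(0,1)$ for output $0$, and $(1,0)$ for output $1$.

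Take the star market of Theorem 1 for $f_e$. Give each of $a_1,b_1,a_2,b_2$ a singleton type of mass $\mu=\epsilon/8$. These are the loyal customers. The market is still a star market, and conditions (i) and (ii) are unchanged. So (8) still holds.

For $z\in\{0,1\}$ let
$$\varrho_z(p)=p\int_p^1\Pr[p_a>w]\,dw,$$
where $a$ has the distribution (8) with parameter $z$. By (8), $\varrho_0>\varrho_1$ on $(0,1/2)$. Fix a rational $\gamma$ with $\max\varrho_1<\gamma<\max\varrho_0$. Let $\zeta=2^{-k}$ be small enough that $\zeta+\gamma<\max\varrho_0$.

Add new sellers $h_1,\dots,h_k,y,u,u',u''$. Add the type $h_1\succ\dots\succ h_k\succ y$, with mass $4\mu\gamma/\zeta^2$, and the two types of Lemma 9. Choose $K$ so large that all types other than these last two have total mass at most $K\mu\zeta^2$.

For $i\in\{1,2\}$, *design $i$* shows two fallback sellers to the loyal customers of $a_i$. That is, it replaces their type by $a_i\succ y\succ u$. Neither design changes any payoff in the star market.

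Consider any equilibrium of design $i$, with $z_i\in\{0,1\}$. By induction, $h_j$ charges $2^{-j}$. So at price $p$ seller $y$ earns
$$\mu\Big(\varrho_{z_i}(p)+\frac{4\gamma\,p(\zeta-p)^+}{\zeta^2}\Big).$$
The second term in the parentheses has maximum $\gamma$. Let $\phi$ be the revenue of $u$ from the modified type, and let $\Omega>0$ be its maximum.

- **If $z_i=1$,** then $y$ prices below $\zeta$, so $\Omega\le\mu\zeta^2/4$. By Lemma 9, platform revenue is at most $2K\mu\zeta^2$.
- **If $z_i=0$,** then prices up to $\zeta$ earn $y$ at most $\mu(\zeta+\gamma)$. So $y$ uses only maximizers of $\varrho_0$, and these exceed $\gamma$ because $\varrho_0(p)\le p$. Also $a_i$ prices above $1/25$, by (8). Hence $\Omega\ge\mu\Omega_0$, where $\Omega_0=\min(\gamma,1/25)^2/4$. By Lemma 9, platform revenue is at least $K\mu\Omega_0/2$.

Choose $k$ with $\Omega_0/(4\zeta^2)>C$. Then design 1 is much better when the output is $0$, and design 2 is much better when the output is $1$. An algorithm as in the theorem would separate the two sets of machines, which is impossible.

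Finally, an algorithm that approximates the revenue of some equilibrium within a factor $C$ would solve the comparison problem with gap $C^2$. ∎

## 8. Proof of Theorem 4

**Existence.** By Reny [14, Proposition 5.1 and Corollary 5.2], a compact game with bounded measurable payoffs has a mixed equilibrium if the sum of the payoffs is upper semicontinuous and the mixed extension is payoff secure. Payoff security means that each player can nearly guarantee her current payoff against all nearby strategies of the others.

The sum of revenues is continuous, because a customer's payment does not depend on tie-breaking and budgets have no atoms. For payoff security, a seller with positive revenue lowers a near-optimal price slightly, to a point where no rival has an atom. This loses little revenue, and revenue at that price is weakly continuous at the rivals' strategies. Zero revenue is always secure.

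**Algorithm.** We use a sweep like that of [9] for ranking games. Divide $[0,1]$ into $K$ equal cells. Consider the finite game in which each seller picks a cell and prices uniformly within it. Let $U_i(k)$ be seller $i$'s revenue from cell $k$. Demand is nonincreasing in a seller's own price. So any price earns at most $2/K$ more than the preceding cell, or at most $1/K$ if it lies in the first cell.

Take an equilibrium of the finite game. At each grid point, round the survival functions $S_j(p)=\Pr[p_j>p]$ down to multiples of $1/K$, and interpolate linearly. This puts no mass on unused cells, and changes each $U_i(k)$ by at most $n/K$. So some rounded profile and some multiples $r_i\in[0,1]$ of $1/K$ satisfy
$$U_i(k)\le r_i+\tfrac{n+1}K\ \text{ for all cells},\qquad U_i(k)\ge r_i-\tfrac{n+1}K\ \text{ for cells used by }i.\tag{9}$$
In any rounded profile satisfying (9), no seller can gain more than $(2n+4)/K$.

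To find such a profile, enumerate $r$ and sweep through the cells from the highest price down. The state at a grid point $p$ consists of the values $S_j(p)$ and the integrals $\int_p^1\prod_{j\in J}S_j$, for all sets $J$ of sellers. Each integral is a multiple of $1/((n+1)!\,K^{n+1})$ in $[0,1]$. So there are $K^{O(n2^n)}$ states.

The states at the two ends of a cell determine the numbers $U_i(k)$ exactly, and determine which sellers use the cell. Thus (9) is a path problem in a graph whose size is polynomial in $K$ for fixed $n$. Take $K=\lceil(2n+4)/\varepsilon\rceil$. ∎
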